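\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Bounded pluriharmonic functions and the closure of $H^\infty$ in the Bloch space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

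\begin{abstract}
\noindent On the unit disc, an analytic function which is a limit of bounded harmonic functions, in $BMO$ or in the Bloch norm, is also a limit of bounded analytic functions. This principle underlies the known descriptions of the closure of $H^\infty$, including the recent solution of the problem of Anderson, Clunie and Pommerenke. We prove that it fails on every bounded domain with $C^2$ boundary in $\C^n$, $n\geq 2$, and in particular on the unit ball. We construct a holomorphic function which is a $BMO$ limit of bounded pluriharmonic functions, uniformly on all analytic discs, but which has positive distance to $H^\infty$ even in the Bloch norm. Thus in several variables the closure of $H^\infty$ is detected neither by pluriharmonic approximation nor by restriction to analytic discs. We deduce that the Helson--Szeg\H{o} theorem and the description of quasi-nilpotent Ces\`aro operators on Hardy spaces fail as well.
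\end{abstract}

\section{Introduction.}

Throughout, $\D$ is the open unit disc and $m$ is normalized arc length on $\partial\D$. The space $BMO$ consists of the integrable functions $v$ on $\partial\D$ with
\[
\|v\|_{BMO}=\sup_I\frac{1}{m(I)}\int_I|v-v_I|\,dm<\infty ,
\]
where $I$ runs over all arcs and $v_I$ is the average of $v$ on $I$. The distance in $BMO$ from a real function $v$ to $L^\infty$ is comparable to the infimum of those $t>0$ for which $e^{v/t}$ is a Muckenhoupt $A_2$ weight. This follows from the Helson--Szeg\H{o} theorem, and Garnett and Jones \cite{GaJo} found a proof which works in $\R^d$. See Chapter VI of \cite{Gar}. The same weights govern approximation by the algebra $H^\infty$ of bounded analytic functions. Indeed, if $h^\infty$ is the space of bounded complex harmonic functions, then every $f\in BMOA$ satisfies
\begin{equation}\label{bmodisc}
\dist_{BMO}(f,H^\infty)\leq C\dist_{BMO}(f,h^\infty).
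\end{equation}
A proof is given in \cite{LiMa}, where the result is traced back to Sarason.

The corresponding question in the Bloch space $\B$ was raised by Anderson, Clunie and Pommerenke \cite{AnClPo} in 1974. Limani and Malman \cite{LiMa} conjectured that the closure of $H^\infty$ in $\B$ is described by Bekoll\'e--Bonami weights. Limani and Nicolau \cite{LiNi} showed that these weights describe approximation by arbitrary bounded functions on $\D$, and that the conjecture is false. The problem was recently solved by Hu and Zhou \cite{HuZh}, in terms of boundary averages over certain Cantor-type sets. They first compute the distance to $h^\infty$ by real variable methods, and then prove that
\begin{equation}\label{blochdisc}
\dist_{\B}(f,H^\infty)\leq C\dist_{\B}(f,h^\infty),\qquad f\in\B .
\end{equation}
See Theorems 1.6 and 1.7 of \cite{HuZh}.

We are concerned with the same problem in several complex variables. By an \textbf{analytic disc} in a domain $\Omega\subset\C^n$ we mean a holomorphic map $\varphi$ from a neighbourhood of $\overline\D$ into $\Omega$. For a complex pluriharmonic function $v$ on $\Omega$, put
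\begin{align*}
\|v\|_{\B}&=\sup_\varphi\left(|\partial(v\circ\varphi)(0)|+|\bar\partial(v\circ\varphi)(0)|\right),\\
\|v\|_*&=\sup_\varphi\,\inf_{c\in\C}\left(\int_{\partial\D}|v\circ\varphi-c|^2\,dm\right)^{1/2},
\end{align*}
where $\varphi$ runs over all analytic discs in $\Omega$. The holomorphic functions with $\|f\|_\B<\infty$ form the Bloch space of $\Omega$, as in \cite{KrMa}. On the unit ball $\Ba_n$ this seminorm is comparable to $\sup(1-|z|^2)|\nabla f(z)|$, see \cite{Zhu}. The second seminorm measures the $BMO$ norm of $v$ on all analytic discs at once. It is the stronger of the two: $\|v\|_\B\leq\sqrt2\|v\|_*$, and $\|f\|_\B\leq\|f\|_*$ for holomorphic $f$. On $\D$ it is comparable to the $BMO$ norm of the boundary values. On $\Ba_n$, slice integration gives
\[
\int_{\partial\Ba_n}|v(\gamma(r\zeta))-v(\gamma(0))|^2\,d\sigma(\zeta)\leq\|v\|_*^2
\]
for every automorphism $\gamma$ and every $r<1$, where $\sigma$ is normalized surface measure. Hence $\|v\|_*$ also dominates the usual non-isotropic $BMO$ norm on the sphere.

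A function $f$ in the Bloch closure of $H^\infty(\Omega)$ has two evident properties. It is a Bloch limit of bounded pluriharmonic functions, and the functions $f\circ\varphi$ can be approximated by bounded analytic functions, uniformly in $\varphi$. If the first property were sufficient, the closure would be described by the analogue of \eqref{blochdisc}. If the second were sufficient, it would be described by the criterion of Hu and Zhou, imposed on all discs. There is some reason for optimism, since for $p<\infty$ the closure of $H^p\cap\B$ has the same description in all dimensions \cite{GaMoPa}. Our main result says that the two properties are not sufficient, even when they hold together and in the stronger seminorm.

\begin{thm}\label{main}
Let $\Omega\subset\C^n$, $n\geq2$, be a bounded domain with $C^2$ boundary. There is a holomorphic function $f$ on $\Omega$, with $|\Re f|\leq4$, which has the following properties.
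\begin{itemize}
\item[(i)] For every $\e>0$ there is a bounded pluriharmonic function $u$ on $\Omega$ with $\|f-u\|_*<\e$.
\item[(ii)] For every $g\in H^\infty(\Omega)$ we have $\|f-g\|_\B\geq1/8$.
\end{itemize}
\end{thm}

\noindent So on the ball $\Ba_n$, each of the estimates \eqref{bmodisc} and \eqref{blochdisc} holds only when $n=1$. For $n\geq 2$ the right hand sides can vanish while the left hand sides do not, even if $h^\infty$ is taken to be the small space of bounded pluriharmonic functions. The obstruction cannot be seen on any disc.

\begin{cor}\label{discs}
Let $f$ be as in Theorem \ref{main}. For every $\e>0$ there is $C(\e)>0$ with the following property. For every holomorphic map $\varphi:\D\to\Omega$ there is $g\in H^\infty(\D)$ with
\[
\|g\|_\infty\leq C(\e)\qquad\text{and}\qquad\|f\circ\varphi-g\|_*\leq\e .
\]
\end{cor}

\noindent Recall that, by the Helson--Szeg\H{o} theorem, the logarithm of an $A_2$ weight on the circle has the form $u+\Im H$, where $u$ is bounded and $H$ is analytic with $|\Re H|<\pi/2$. This link between weights and bounded functions is also lost.

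\begin{cor}\label{HS}
Let $\Omega$ be as in Theorem \ref{main}. There is a real pluriharmonic function $v$ on $\Omega$ such that, for every $\lambda\in\R$, the weights $e^{\lambda v\circ\varphi}$ satisfy the $A_2$ condition uniformly over all analytic discs $\varphi$, but $v-\Im H$ is unbounded for every holomorphic function $H$ on $\Omega$ with $|\Re H|\leq\pi/2$.
\end{cor}

\noindent These results rule out the natural extensions of the one variable theory. They do not supply another description of the closure of $H^\infty(\Ba_n)$, and they do not cover the polydisc.

The proof starts from a plane domain with many small holes, on which \eqref{bmodisc} and \eqref{blochdisc} fail because of periods. The ball is simply connected, and a holomorphic map from the ball to the plane domain lifts to the universal cover, where the periods disappear. We recover them as follows. We construct a map of the ball of $\C^2$ which contains many approximate copies of the lifted example. The copies are arranged so that every bounded holomorphic function, on at least one of them, nearly respects the identifications made by the covering map.

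That one variable methods for $H^\infty$ break down in the ball was shown by Varopoulos \cite{Var} for the $\bar\partial$-equation with Carleson data. The closest result to ours in this direction is the recent counterexample of Pan, Wang and Yu \cite{PWY} to the corona theorem in the ball, in the polydisc and in products of $C^2$ domains. The idea of transplanting an obstruction from a Riemann surface to a domain in $\C^n$ goes back to Cole, see \cite{Gam}. Riemann surfaces, and a passage from model domains to $C^2$ domains, also occur in \cite{PWY}. We use no result from these works. Note that Theorem \ref{main} requires lower bounds in the Bloch norm and upper bounds in $BMO$ to survive the transplantation.

Section 2 contains the plane example and four further lemmas. In Section 3 we combine them to prove Theorem \ref{main} and its corollaries. Section 4 deals with Ces\`aro operators. We write $C$ for positive constants which need not be the same at each occurrence.

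\section{Preliminary Results.}

The definition of $\|v\|_*$ makes sense for every continuous function $v$. The family of analytic discs is invariant under automorphisms of $\D$. Hence, by the conformally invariant description of $BMO$ in Chapter VI of \cite{Gar},
\begin{equation}\label{garsia}
C^{-1}\|v\|_*\leq\sup_\varphi\|v\circ\varphi\|_{BMO}\leq C\|v\|_*,
\end{equation}
with an absolute constant. Composition with a holomorphic map increases neither $\|\cdot\|_*$ nor $\|\cdot\|_\B$, and $\|v\|_*\leq\|v\|_\infty$. If $F$ is holomorphic, then $\Re F\circ\varphi$ and $\Im F\circ\varphi$ have the same variance on $\partial\D$. It follows that
\begin{equation}\label{product}
\|F\|_*\leq\sqrt2\|\Im F\|_\infty,\qquad
\|Fv\|_*\leq\|F\|_\infty\|v\|_*+\sqrt2\|\Im F\|_\infty\|v\|_\infty .
\end{equation}
For the second estimate, write $Fv-F_0v_0=F(v-v_0)+v_0(F-F_0)$, where $F_0$ and $v_0$ are the means of $F\circ\varphi$ and $v\circ\varphi$.

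Our first lemma is the plane example.

\begin{lemma}\label{plane}
For any $\e,R>0$ there are a bounded, multiply connected domain $D\subset\C$ and functions $a,b\in H^\infty(D)$, with $b$ injective, such that
\[
\|a+\bar b\|_\infty\leq2,\qquad\|b\|_*\leq\e,
\]
and $\|a-g\|_\B>1/8$ for every $g\in H^\infty(D)$ with $\|g\|_\infty\leq R$.
\end{lemma}

\begin{proof}
Let $S$ be the Weierstrass sigma function of the lattice $\Lambda=\Z+i\Z$. It is entire, has simple zeros exactly on $\Lambda$, and satisfies $S(z+\lambda)=\pm S(z)e^{\pi\bar\lambda(z+\lambda/2)}$ for $\lambda\in\Lambda$. Therefore
\[
\psi(z)=|z|^2-\frac2\pi\log|S(z)|\qquad\text{and}\qquad-\pi\,\partial\psi(z)=\frac{S'(z)}{S(z)}-\pi\bar z
\]
are $\Lambda$-periodic. For $0<r<1/8$ and a positive integer $M$, put
\[
D=\left\{z:\ |\Re z|,|\Im z|<M+\tfrac34,\ \dist(z,\Lambda)>r\right\},\quad a=r\,\frac{S'}{S},\quad b(z)=-\pi rz .
\]
By periodicity, $|a+\bar b|\leq1+Cr$ on $D$, and the oscillation of $\psi$ on $D$ is at most $C\log(1/r)$. Since $\log|S|$ is harmonic on $D$, any analytic disc $\varphi$ in $D$ satisfies
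\[
\int_{\partial\D}|\varphi-\varphi(0)|^2\,dm=\int_{\partial\D}\psi\circ\varphi\,dm-\psi(\varphi(0))\leq C\log(1/r).
\]
Thus $\|b\|_*\leq Cr\sqrt{\log(1/r)}$. Fix $r$ so small that the first two estimates of the lemma hold, whatever the value of $M$.

Suppose that $\|g\|_\infty\leq R$ and that $h=a-g$ has $\|h\|_\B\leq1/8$. Let $Q$ be the square centered at $0$ with sides of length $2M+1$ parallel to the axes. For $\lambda\in\Lambda\cap Q$, let $c_\lambda$ be the circle $|z-\lambda|=2r$. Each point of $c_\lambda$ is the center of a disc of radius $r$ in $D$, so $|h'|\leq1/(8r)$ on $c_\lambda$. Hence
\[
\left|\int_{c_\lambda}h\,dz\right|=\left|\int_{c_\lambda}(z-\lambda)h'(z)\,dz\right|\leq\pi r .
\]
As $\int_{c_\lambda}a\,dz=2\pi ir$, we get $\Im\int_{c_\lambda}g\,dz\geq\pi r$. By Cauchy's theorem,
\[
\pi r(2M+1)^2\leq\left|\int_{\partial Q}g\,dz\right|\leq4(2M+1)R .
\]
This is impossible if $M$ is chosen large enough.
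\end{proof}

From now on $\Ba$ is the unit ball of $\C^2$, and $\Oc$ is the algebra of functions holomorphic in a neighbourhood of $\cB$. A finite family of scalar or vector valued functions is called \textbf{$\eta$-disjoint} if, at each point, the sum of their moduli minus the largest modulus is less than $\eta$.

We shall form sums of $\eta$-disjoint families many times in succession, and we cannot afford to lose a constant factor in $\|\cdot\|_*$ each time. We therefore use an equivalent quantity. For $b\in H^\infty(\Ba)$, let $N(b)$ be the infimum of the numbers $\tau>0$ for which there is a finite family of functions $v_i\in H^\infty(\Ba)$, with $\|v_i\|_*\leq\tau$, such that for every $z\in\Ba$ there is an index $i$ with
\begin{equation}\label{defN}
|b(z)-v_i(z)|\leq\tau\qquad\text{and}\qquad|v_j(z)|\leq\tau\quad\text{for all }j\neq i .
\end{equation}
Clearly $N(b\circ\gamma)=N(b)$ for $\gamma\in\Aut(\Ba)$.

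\begin{lemma}\label{Nlemma}
The following estimates hold for functions in $H^\infty(\Ba)$.
\begin{itemize}
\item[(i)] $N(b)\leq\|b\|_*\leq C_0N(b)$, where $C_0$ is an absolute constant.
\item[(ii)] $N(b+h)\leq N(b)+\|h\|_\infty$.
\item[(iii)] If $\dist(F,[0,1])\leq\eta$ on $\Ba$, then $N(Fb)\leq N(b)+3\eta\,(N(b)+\|b\|_\infty)$.
\item[(iv)] If the family $\{b_k\}$ is $\eta$-disjoint, then $N(\sum_kb_k)\leq\max_kN(b_k)+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Observe that \eqref{defN} implies $|v_j|\leq|b|+\tau$ on $\Ba$ for every $j$. For (ii), keep the family $\{v_i\}$. For (iii), use the family $\{Fv_i\}$ and \eqref{product}. For (iv), take $\tau>\max N(b_k)$ and join the families associated with the functions $b_k$. At a given point, choose $k$ with $|b_k|$ largest, and choose the index $i$ given by \eqref{defN} for this $b_k$. All members of the other families have modulus at most $\eta+\tau$ at this point, so \eqref{defN} holds for the sum, with $\tau+\eta$ in place of $\tau$.

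The first inequality in (i) follows by taking the family $\{b\}$. To prove the second, let $\{v_i\}$ be as in \eqref{defN}. The map $\Theta(w)=w\max(0,1-\tau/|w|)$ is $1$-Lipschitz on $\C$, so $\|\Theta(v_i)\|_*\leq\tau$. At each point at most one of the functions $\Theta(v_i)$ is nonzero, and $|b-\sum\Theta(v_i)|\leq2\tau$. By \eqref{garsia}, it remains to show that if $V_i$ are finitely many functions on $\partial\D$ with $\|V_i\|_{BMO}\leq1$, and the sets $\{V_i\neq0\}$ are disjoint, then $\|\sum V_i\|_{BMO}\leq26$.

Fix an arc $I$ and put $E_i=I\cap\{V_i\neq0\}$. There is an index $i_0$ such that $m(E_i)\leq m(I)/2$ for all $i\neq i_0$. For such $i$, the maximal dyadic subarcs $J$ of $I$ with $m(E_i\cap J)>m(J)/2$ cover almost all of $E_i$. The function $V_i$ vanishes on at least half of the parent $J'$ of $J$, so $|(V_i)_{J'}|\leq2$ and
\[
\int_J|V_i|\,dm\leq3m(J')\leq12\,m(E_i\cap J).
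\]
Summing over $J$ and $i\neq i_0$, we obtain $\int_I|\sum_iV_i-(V_{i_0})_I|\,dm\leq13\,m(I)$, and the claim follows.
\end{proof}

A \textbf{slice} is the intersection $\ell$ of $\cB$ with a complex affine line which meets $\Ba$. Its \textbf{rim} is the circle $\ell\cap\partial\Ba$. We put $\ell_0=\cB\cap\{z_2=0\}$. Automorphisms of $\Ba$ are holomorphic near $\cB$ and permute the slices transitively, see Chapter 2 of \cite{Rud}. By conjugating the projection $z\mapsto(z_1,0)$, we see that for each slice $\ell$ there is a retraction $P_\ell\in\Oc^2$ of $\cB$ onto $\ell$. We say that $h$ \emph{vanishes to order four} on $\ell$ if $|h\circ\gamma|\leq C|z_2|^4$ on $\cB$ for some automorphism $\gamma$ with $\gamma(\ell_0)=\ell$. This is the case if $h$ is a bounded multiple of the fourth power of a function in $\Oc$ which vanishes on $\ell$.

The next lemma joins two slices by a chain of small ones, inside the zero set of an almost real function.

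\begin{lemma}\label{chain}
Let $\ell,\ell'$ be disjoint slices, and let $L$ be a finite, possibly empty, union of slices which does not meet $\ell\cup\ell'$. Let $K\subset\Ba$ be compact and $\eta>0$. Then there are a finite family $\mathcal C$ of slices and a function $F\in\Oc$ such that:
\begin{itemize}
\item[(i)] the union of $\ell$, $\ell'$ and the slices in $\mathcal C$ is connected;
\item[(ii)] $F$ vanishes to order four on each slice in $\mathcal C$, and $F=1$ on $L$;
\item[(iii)] $|F-1|\leq\eta$ on $K$, and $\dist(F,[0,1])\leq\eta$ on $\cB$.
\end{itemize}
The rims of the slices in $\mathcal C$ can be taken disjoint from one another, and from the rims of any finitely many slices given in advance.
\end{lemma}

\begin{proof}
We first show that, after applying an automorphism, we may assume that
\begin{equation}\label{position}
(1,0)\in\ell,\qquad(-1,0)\in\ell',\qquad E\cap L=\emptyset,\quad\text{where }E=\R^2\cap\partial\Ba .
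\end{equation}
Call two slices perpendicular if they meet in $\Ba$ orthogonally in the Bergman metric. The slices perpendicular to $\ell_0$ are those on which $z_1$ is constant. Hence through a given boundary point there passes at most one slice perpendicular to a given slice. Fix $\zeta$ in the rim of $\ell$. A slice through $\zeta$ meets $\ell'$ at most once, so we can choose $\zeta'$ in the rim of $\ell'$ such that the slice through $\zeta$ and $\zeta'$ is perpendicular to no slice of $L$. Move $\zeta$ and $\zeta'$ to $(1,0)$ and $(-1,0)$. Now $z_1$ is not constant on any slice of $L$, so only finitely many points of $L\cap\partial\Ba$ have $\Im z_1=0$. All of them have $z_2\neq0$, because $(\pm1,0)\notin L$. A rotation of the variable $z_2$ gives \eqref{position}.

It is enough to prove (iii) with $C\eta$ in place of $\eta$, for an absolute constant $C$ and $\eta<1/2$. Take a polynomial whose zero set in $\cB$ is $L$. As $E\subset\R^2$, polynomials are dense in $C(E)$. Multiplying by a further polynomial, we get a polynomial $Q$ with $Q=0$ on $L$ and $|Q-1|<\eta$ on a neighbourhood $U$ of $E$ in $\cB$. We take $U$ disjoint from $K$. The polynomial $p=1-z_1^2-z_2^2$ has $\Re p\geq0$ on $\cB$, and its zero set in $\cB$ is $E$. For $A>0$, the function $\theta=(1+Ap)^{-\eta}\in\Oc$ satisfies $|\theta|\leq1$ and $|\arg\theta|\leq\pi\eta/2$, and it equals $1$ on $E$. Choose $A$ so large that $|Q\theta|<\eta$ off $U$, and put $F_1=1-Q\theta$. Then $F_1=1$ on $L$, $|F_1-1|<\eta$ off $U$, and $\dist(F_1,[0,1])\leq C\eta$ on $\cB$. Moreover $|F_1|<\eta$ on a smaller neighbourhood $U'$ of $E$.

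Let $M$ be a large even integer and let $5M^{-2}\leq\tau\leq6M^{-2}$. For $1\leq j\leq M$ put
\[
\zeta_j=\left(\cos\frac{2\pi j}M,\sin\frac{2\pi j}M\right),\qquad \ell_j=\{z\in\cB:\langle z,\zeta_j\rangle=1-\tau\},
\]
and let $\mathcal C=\{\ell_1,\dots,\ell_M\}$. These slices are the complexified sides of a regular polygon. Consecutive ones meet at a real point of modulus $(1-\tau)/\cos(\pi/M)<1$. The slice $\ell$ has an equation $z_2=c(1-z_1)$, so it meets $\ell_M$ at the point $(1-\tau,c\tau)$, which is in $\Ba$ for large $M$. Similarly $\ell'$ meets $\ell_{M/2}$. This gives (i). Two of the lines $\langle z,\zeta_j\rangle=1-\tau$ meet on $\partial\Ba$ for at most one value of $\tau$. The function $\langle z,\zeta_j\rangle$ maps the rim of a given slice onto a circle or a point, which contains at most two real numbers. So the last assertion of the lemma holds if we avoid finitely many values of $\tau$.

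On $\cB$ we have $\Re(1-\langle z,\zeta_j\rangle)\geq|z-\zeta_j|^2/2$. In particular $\ell_j\subset U'$ for large $M$, and we may define $e_j\in\Oc$ by
\[
e_j(z)=\frac{2\tau}{1+\tau-\langle z,\zeta_j\rangle}\cdot\frac{Q(z)}{Q(P_{\ell_j}(z))}.
\]
Then $e_j=1$ on $\ell_j$, $e_j=0$ on $L$, and
\[
|e_j(z)|\leq\frac{8\tau\,|Q(z)|}{\tau+|z-\zeta_j|^2}.
\]
The points $\zeta_j$ are equally spaced on $E$, at distance comparable to $\sqrt\tau$. Hence $\sum|e_j|$ is bounded on $U'$ by an absolute constant. Off $U'$ this sum is $O(M\tau)$, which tends to $0$ as $M\to\infty$. Put $F=F_1\prod_j(1-e_j)^4$. Then (ii) holds, $|F|\leq C\eta$ on $U'$, and $|F-F_1|\leq\eta$ off $U'$ for large $M$. This gives (iii).
\end{proof}

The following lemma is the main step. It exploits a feature which is absent in one variable: a function vanishing on a slice can be copied, with almost no overlap, along a sequence which is dominating for the slice in the sense of Brown, Shields and Zeller \cite{BSZ}.

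\begin{lemma}\label{copies}
Let $\mathcal V$ be a finite family of slices with pairwise disjoint rims and connected union $V$. Let $h\geq0$ be a continuous function on $\cB$ which vanishes on $V$, and vanishes to order four on one of the slices in $\mathcal V$. Let $K\subset\Ba$ be compact and $\delta,\eta>0$. Then there is a finite set $\Gamma\subset\Aut(\Ba)$ such that:
\begin{itemize}
\item[(i)] the functions $h_\gamma=h\circ\gamma^{-1}$, $\gamma\in\Gamma$, are $\eta$-disjoint on $\cB$;
\item[(ii)] for every $g\in H^\infty(\Ba)$ with $\|g\|_\infty\leq1$ there is $\gamma\in\Gamma$ such that the oscillation of $g\circ\gamma$ on $K\cap V$ is less than $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
After a conjugation, $\ell_0\in\mathcal V$ and $h\leq C|z_2|^4$. We may assume that $0\in K$. Let $\mathcal G$ be the closed unit ball of $H^\infty(\Ba)$, which is compact for locally uniform convergence.

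\emph{Step 1.} There are $\kappa>0$ and $r<1$ such that, if $g\in\mathcal G$ has oscillation at least $\delta$ on $K\cap V$, then
\begin{equation}\label{gain}
\max_{V\cap r\cB}\Re g\geq\Re g(0)+2\kappa .
\end{equation}
Otherwise a limit function $g\in\mathcal G$ would be nonconstant on $V\cap\Ba$ and satisfy $\Re g\leq\Re g(0)$ there. By the maximum principle, $g=g(0)$ on every slice in $\mathcal V$ on which $g$ takes this value at a point of $\Ba$. The slices meet only inside $\Ba$ and their union is connected. So $g$ is constant on $V\cap\Ba$, a contradiction.

\emph{Step 2.} For a finite set $\Gamma\subset\Aut(\Ba)$, let $\Gamma\mathcal V$ be the set of slices $\gamma(\ell)$ with $\gamma\in\Gamma$ and $\ell\in\mathcal V$. Call $\Gamma$ \emph{good} if it satisfies (i), distinct slices in $\Gamma\mathcal V$ have disjoint rims, and $\sum_{\gamma\in\Gamma}h_\gamma<\eta$ on all these rims. The set consisting of the identity is good.

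Let $\Gamma$ be good and $\ell\in\Gamma\mathcal V$. We claim that there is a set $\Delta\subset\Aut(\Ba)$ such that $\Gamma\cup\Delta'$ is good for every finite $\Delta'\subset\Delta$, and
\begin{equation}\label{dominate}
\sup_{\gamma\in\Delta}\Re g(\gamma(0))=\sup_{\ell\cap\Ba}\Re g,\qquad g\in\mathcal G .
\end{equation}
Goodness is preserved if all elements of $\Gamma$ are composed on the left with one automorphism, so we may assume that $\ell=\ell_0$. By compactness there are $\eta'>0$ and $r_0<1$ with the following properties. The set $\Gamma$ is still good when $\eta$ is replaced by $\eta-\eta'$. We have $\sum_{\gamma\in\Gamma}h_\gamma<\eta-\eta'$ on $U=\{z\in\cB:|z_1|>r_0\}$. Finally, $U$ meets no rim of a slice in $\mathcal V\cup\Gamma\mathcal V$ other than that of $\ell_0$.

For $c,t\in\D$ put $\phi_c(t)=(c-t)/(1-\bar ct)$, and let $\beta(c,t)=\operatorname{artanh}|\phi_c(t)|$ be the hyperbolic distance. The automorphism
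\[
\gamma_c(z)=\left(\phi_c(z_1),\,-\frac{\sqrt{1-|c|^2}\,z_2}{1-\bar cz_1}\right)
\]
is an involution which preserves $\ell_0$ and sends $0$ to $(c,0)$. The function $h_{\gamma_c}$ vanishes where $|z_1|=1$, and elsewhere on $\cB$ it satisfies
\begin{equation}\label{decay}
h_{\gamma_c}(z)\leq C\left(1-|\phi_c(z_1)|^2\right)^2\leq Ce^{-4\beta(c,z_1)} .
\end{equation}
Let $s>1+2\beta(0,r_0)$. Take a maximal $s$-separated subset of $(\D,\beta)$, remove the finitely many points with $\beta(0,c)\leq s$, and call the remaining set $Z$. The sets
\[
U_c=\{z\in\cB:\ |z_1|<1,\ \beta(c,z_1)<s/2\},\qquad c\in Z,
\]
are pairwise disjoint and contained in $U$. A hyperbolic disc of radius $t$ contains at most $Ce^{2t}$ points of $Z$, with $C$ independent of $s$. So \eqref{decay} gives, if $s$ is large enough,
\begin{equation}\label{tails}
\sum_{c\in Z:\ z\notin U_c}h_{\gamma_c}(z)\leq Ce^{-s}<\eta',\qquad z\in\cB .
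\end{equation}

Put $\Delta=\{\gamma_c:c\in Z\}$ and add finitely many of its elements to $\Gamma$. On $U_c$, all functions other than $h_{\gamma_c}$ have sum less than $\eta$, by \eqref{tails} and the choice of $U$. Outside the sets $U_c$, the new functions have sum less than $\eta'$. So (i) still holds. The old rims lie outside the sets $U_c$, and on them the total sum remains less than $\eta$. The new rims are those of $\gamma_c(\ell')$ with $\ell'\in\mathcal V\setminus\{\ell_0\}$. Such a rim lies in $U_c$, because $|z_1|\leq r_0$ on the rim of $\ell'$, and $h_{\gamma_c}$ vanishes on it. Hence the new rims are disjoint from the old ones and from one another, and the total sum is less than $\eta$ on them. The enlarged set is therefore good.

By maximality, every point of $\partial\D$ is a nontangential limit of points of $Z$. By Fatou's theorem, the boundary values of $\Re g(\cdot,0)$ are at most $\sup_{c\in Z}\Re g(c,0)$ almost everywhere. This gives \eqref{dominate} and proves the claim.

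\emph{Step 3.} We construct good sets $\Gamma_0\subset\Gamma_1\subset\cdots$, where $\Gamma_0$ consists of the identity. Given $\Gamma_j$, we treat the finitely many pairs $(\gamma,\ell)\in\Gamma_j\times\mathcal V$ one after another. For each pair, apply Step 2 to the current good set and the slice $\gamma(\ell)$. The functions $g\in\mathcal G$ for which $\Re g\geq\Re g(\gamma(0))+2\kappa$ at some point of $\gamma(\ell\cap r\cB)$ form a compact set. By \eqref{dominate}, this set is covered by the open sets
\[
\{g\in\mathcal G:\ \Re g(\gamma'(0))>\Re g(\gamma(0))+\kappa\},\qquad\gamma'\in\Delta .
\]
Add to the current good set finitely many $\gamma'$ which give a subcover. When all pairs have been treated, we have obtained $\Gamma_{j+1}$.

Take $\Gamma=\Gamma_J$ with $J\kappa>2$. Suppose that (ii) fails for some $g$. Then \eqref{gain} applies to $g\circ\gamma$ for every $\gamma\in\Gamma$. Thus for each $j<J$ and $\gamma\in\Gamma_j$ there is $\gamma'\in\Gamma_{j+1}$ with $\Re g(\gamma'(0))>\Re g(\gamma(0))+\kappa$. In $J$ steps $\Re g$ increases by more than $2$, which is impossible.
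\end{proof}

Our last lemma lets us pass from the ball to other domains. It is a variant of the familiar scaling method at a strongly convex boundary point.

\begin{lemma}\label{scaling}
Let $\Omega$ be as in Theorem \ref{main}. There are holomorphic functions $w$ on $\Omega$ and $W$ on $\Ba$, both with positive real part, such that the following holds. Given $0<r<1$ and $\eta>0$, for all sufficiently small $t>0$ there are holomorphic maps $P:\Omega\to\Ba$ and $J:r\Ba\to\Omega$ with
\[
|P(J(z))-z|<\eta\qquad\text{and}\qquad w(J(z))=t^2W(z),\qquad z\in r\Ba .
\]
\end{lemma}

\begin{proof}
Consider a point of $\overline\Omega$ farthest from the origin. There are affine coordinates $(w,z)\in\C\times\C^{n-1}$, centered at this point, in which $\Re w>c(|w|^2+|z|^2)$ on $\Omega$ for some $c>0$. Near $0$, the domain is given by $\Re w>\phi(\Im w,z)$, where $\phi$ is of class $C^2$. The second order Taylor polynomial of $\phi(s,z)$ at $0$ is a positive definite real quadratic form. We write it as $q(z+se)+c's^2$, where $q$ is positive definite, $e\in\C^{n-1}$ and $c'>0$. We use the holomorphic coordinates $(w,y)$, where
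\[
y=z-iwe=z+(\Im w)e-i(\Re w)e .
\]
Then $q(y)\leq C\Re w$ on $\Omega$, and $q(y)\leq(1+o(1))\Re w$ on $\Omega$ as $w\to0$.

Let $G=\{(w,y):\Re w>q(y)\}$. This domain is invariant under the dilations $D_t(w,y)=(t^2w,ty)$. The expansion of $\phi$ shows that $D_t$ maps any given compact subset of $G$ into $\Omega$ when $t$ is small. We can write $q=q_1+\Re q_2$, with $q_1$ a positive definite Hermitian form and $q_2$ a holomorphic quadratic form. The substitution $w\mapsto w-q_2(y)$ and a Cayley transform show that $G$ is biholomorphic to $\Ba_n$. As $n\geq2$, there are holomorphic maps $J_0:\Ba\to G$ and $P_0:G\to\Ba$ such that $P_0\circ J_0$ is the identity. Put $W=w\circ J_0$.

For $0<\lambda<1$ and $\alpha,A>0$, define $T(w,y)=(w,\lambda\chi(w)y)$ on $\Omega$, where $\chi(w)=(1+Aw)^{-\alpha}$. We have $|\chi|\leq1$ and $|\arg\chi|\leq\pi\alpha/2$. Hence $q(\lambda\chi y)\leq\lambda|\chi|^2q(y)$ if $\alpha$ is small, depending on $\lambda$. The last quantity is less than $\Re w$ when $|w|$ is small, independently of $A$. On the rest of $\Omega$ it is less than $\Re w$ if $A$ is large. With these choices $T(\Omega)\subset G$. Put $P=P_0\circ D_t^{-1}\circ T$ and $J=D_t\circ J_0$. As $t\to0$, the maps $D_t^{-1}\circ T\circ D_t$ converge to $(w,y)\mapsto(w,\lambda y)$ uniformly on compact subsets of $G$. So it suffices to start with $\lambda$ close to $1$.
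\end{proof}

\section{Proofs of Main Results.}

We first combine Lemmas \ref{Nlemma}, \ref{chain} and \ref{copies} into a transplantation principle.

\begin{prop}\label{transplant}
Let $\Psi=(\Psi_1,\Psi_2)\in\Oc^2$, and let $x_k=(x_k',x_k'')$, $1\leq k\leq d$, be distinct points of $\C^2$. For each $k$, let $L_k$ be a finite union of at least two pairwise disjoint slices, such that $\Psi=x_k$ on $L_k$. Let $K\subset\Ba$ be compact and $\delta>0$. Then there are $\Phi=(\Phi_1,\Phi_2)\in\Oc^2$ and a finite set $\Gamma\subset\Aut(\Ba)$ such that:
\begin{itemize}
\item[(i)] $|\Phi\circ\gamma-\Psi|<\delta$ on $K$ for every $\gamma\in\Gamma$;
\item[(ii)] every point of $\Phi(\cB)$ is within $\delta$ of the convex hull of $\Psi(\cB)$;
\item[(iii)] $N(\Phi_2)\leq N(\Psi_2)+2\sum_k|x_k''|+\delta$;
\item[(iv)] for every $g\in H^\infty(\Ba)$ with $\|g\|_\infty\leq1$ there is $\gamma\in\Gamma$ such that $g\circ\gamma$ has oscillation less than $\delta$ on each of the sets $K\cap L_k$.
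\end{itemize}
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$, take $\Phi=\Psi$ and let $\Gamma$ consist of the identity. Let $d\geq1$. We deal with the value $x_1$ in such a way that the other values are preserved exactly.

The set $L=L_2\cup\dots\cup L_d$ does not meet $L_1$. Apply Lemma \ref{chain} repeatedly, to join one slice of $L_1$ to each of the others, and let $F$ be the product of the resulting functions. The slices of $L_1$ and of the chains form a family $\mathcal V$ with pairwise disjoint rims and connected union. The map
\[
G=F\cdot(\Psi-x_1)\in\Oc^2
\]
vanishes on this union, and to order four on the slices of the chains. For $k\geq2$ it equals $y_k=x_k-x_1\neq0$ on $L_k$. Note that $x_1\in\Psi(\cB)$. If the parameter in Lemma \ref{chain} is small enough, then $|x_1+G-\Psi|<\delta/4$ on $K$, the values of $x_1+G$ are within $\delta/4$ of the convex hull of $\Psi(\cB)$, and, by Lemma \ref{Nlemma}, the second component of $G$ satisfies
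\[
N(G_2)\leq N(\Psi_2)+|x_1''|+\delta/4 .
\]

Fix a polynomial $p$ on $\C^2$ with $p(0)=0$ and $p(y_k)=1$ for $2\leq k\leq d$. Apply Lemma \ref{copies} to $h=|G|$, with a small $\eta>0$, and call the resulting set $\Gamma'$. For $\gamma\in\Gamma'$ put
\[
G_\gamma=G\circ\gamma^{-1},\qquad p_\gamma=p\circ G_\gamma,\qquad\Pi_\gamma=\prod_{\alpha\in\Gamma'\setminus\{\gamma\}}(1-p_\alpha).
\]
Instead of simply adding the maps $G_\gamma$, we define
\begin{equation}\label{addition}
\Phi'=x_1+\frac{\sum_\gamma G_\gamma\Pi_\gamma}{\prod_\gamma(1-p_\gamma)+\sum_\gamma p_\gamma\Pi_\gamma}.
\end{equation}
In the following estimates the implied constants depend only on $G$ and $p$, and not on $\Gamma'$. Fix a point of $\cB$ and choose $\gamma$ with $|G_\gamma|$ largest there. Then $\sum_{\alpha\neq\gamma}(|G_\alpha|+|p_\alpha|)=O(\eta)$. Hence $\Pi_\gamma=1+O(\eta)$, and $\Pi_\alpha=O(1)$ for every $\alpha$. The numerator in \eqref{addition} is $G_\gamma+O(\eta)$, and the denominator is $(1-p_\gamma)\Pi_\gamma+p_\gamma\Pi_\gamma+O(\eta)=1+O(\eta)$. So $\Phi'\in\Oc^2$ for small $\eta$, and at this point
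\begin{equation}\label{oneterm}
\Phi'-x_1=G_\gamma+O(\eta)=\sum_{\alpha\in\Gamma'}G_\alpha+O(\eta).
\end{equation}
For small $\eta$ it follows that the values of $\Phi'$ are within $\delta/2$ of the convex hull of $\Psi(\cB)$. By parts (ii) and (iv) of Lemma \ref{Nlemma}, we also get
\[
N(\Phi_2')\leq N(\Psi_2)+2|x_1''|+\delta/2 .
\]
The maps $\Phi'\circ\gamma-x_1-G$ are bounded uniformly in $\eta$ and $\gamma\in\Gamma'$. By \eqref{oneterm} they are $O(\eta)$ wherever $|G|\geq\eta$, and they vanish if $G\equiv0$. By Vitali's theorem they tend to $0$ on $K$ as $\eta\to0$, uniformly in $\gamma$. So for small $\eta$,
\[
|\Phi'\circ\gamma-\Psi|<\delta/2\quad\text{on }K,\qquad\gamma\in\Gamma'.
\]

Now let $k\geq2$ and $\gamma\in\Gamma'$. On $\gamma(L_k)$ we have $G_\gamma=y_k$ and $p_\gamma=1$, so $\Pi_\alpha=0$ for all $\alpha\neq\gamma$. Thus \eqref{addition} gives exactly $\Phi'=x_k$ on $\gamma(L_k)$. If $\eta<\min|y_k|$, the sets $\gamma(L_k)$, $\gamma\in\Gamma'$, are pairwise disjoint, by $\eta$-disjointness. We may therefore apply the induction hypothesis to $\Phi'$, the points $x_2,\dots,x_d$, the sets
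\[
L_k'=\bigcup_{\gamma\in\Gamma'}\gamma(L_k),\qquad K'=\bigcup_{\gamma\in\Gamma'}\gamma(K),
\]
and the number $\delta/2$. We obtain a map $\Phi$ and a finite set $\Gamma''$. Put $\Gamma=\{\gamma''\circ\gamma':\gamma''\in\Gamma'',\ \gamma'\in\Gamma'\}$. Then (i), (ii) and (iii) follow by adding the errors.

To prove (iv), first choose $\gamma''\in\Gamma''$ such that $g\circ\gamma''$ has oscillation less than $\delta$ on $K'\cap L_k'$ for all $k\geq2$. Then apply part (ii) of Lemma \ref{copies} to $g\circ\gamma''$, and choose $\gamma'\in\Gamma'$ such that $g\circ\gamma''\circ\gamma'$ has oscillation less than $\delta$ on $K\cap L_1$. Since $\gamma'(K\cap L_k)\subset K'\cap L_k'$ for $k\geq2$, the automorphism $\gamma''\circ\gamma'$ satisfies (iv).
\end{proof}

We can now move the example of Lemma \ref{plane} to the ball.

\begin{prop}\label{ball}
For any $\e,R>0$ there are $a,b\in\Oc$ such that, on $\Ba$,
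\[
\|a+\bar b\|_\infty\leq3,\qquad\|b\|_*\leq\e,
\]
and $\|a-g\|_\B>1/8$ for every $g\in H^\infty(\Ba)$ with $\|g\|_\infty\leq R$.
\end{prop}

\begin{proof}
It is enough to obtain $\|b\|_*\leq4C_0\e$, for $\e<1/2$. Let $D$, $a_0$, $b_0$ be given by Lemma \ref{plane}, and fix $\xi_0\in D$. Subtracting $b_0(\xi_0)$ from $b_0$ and adding its conjugate to $a_0$, we may assume that $b_0(\xi_0)=0$. Choose distinct points $\xi_1,\xi_2,\dots$ of $D$ which tend to $\xi_0$ so fast that $\sum_k|b_0(\xi_k)|\leq\e$. The points $x_k=(a_0(\xi_k),b_0(\xi_k))$ are distinct. Let $\varpi:\D\to D$ be a universal covering map, and enumerate each fibre $\varpi^{-1}(\xi_k)$ as $t_{k,1},t_{k,2},\dots$

For $d\geq2$, choose $\rho_d\in(1-1/d,1)$ such that $|t_{k,j}|<\rho_d^2$ whenever $k,j\leq d$. Apply Proposition \ref{transplant} to the points $x_1,\dots,x_d$, with
\[
\Psi(z)=(a_0,b_0)(\varpi(\rho_dz_1)),\qquad L_k=\bigcup_{j\leq d}\{z\in\cB:z_1=t_{k,j}/\rho_d\},
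\]
$K=\rho_d\cB$ and $\delta=\e/d$. Write $(a_d,b_d)$ for the resulting map. The set $\{(x',x''):|x'+\overline{x''}|\leq2\}$ is convex, so $\|a_d+\bar b_d\|_\infty\leq3$. By Lemma \ref{Nlemma} we have $N(\Psi_2)\leq\|b_0\|_*\leq\e$, and hence $\|b_d\|_*\leq C_0N(b_d)\leq4C_0\e$.

We claim that one of the pairs $(a_d,b_d)$ has the remaining property. If not, for every $d$ there is $g_d$ with $\|g_d\|_\infty\leq R$ and $\|a_d-g_d\|_\B\leq1/8$. Let $\gamma_d$ be the automorphism given by part (iv) of Proposition \ref{transplant} for the function $g_d/R$. By part (i), the functions $t\mapsto a_d(\gamma_d(t,0))$ converge to $a_0\circ\varpi$ locally uniformly in $\D$. Along a subsequence, the functions $t\mapsto g_d(\gamma_d(t,0))$ converge locally uniformly to a function $\tilde g$. Then
\[
\|\tilde g\|_\infty\leq R,\qquad\|a_0\circ\varpi-\tilde g\|_\B\leq1/8,
\]
and, by the choice of $\gamma_d$, the function $\tilde g$ is constant on each fibre $\varpi^{-1}(\xi_k)$, $k\geq1$. These fibres accumulate at the points of $\varpi^{-1}(\xi_0)$. By the identity theorem, $\tilde g$ is invariant under every deck transformation. So $\tilde g=g\circ\varpi$ for some $g\in H^\infty(D)$ with $\|g\|_\infty\leq R$. Every analytic disc in $D$ lifts to $\D$, and therefore $\|a_0-g\|_\B\leq1/8$. This contradicts Lemma \ref{plane}.
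\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k\geq1$, let $a_k,b_k$ be given by Proposition \ref{ball} with $\e=2^{-k}$ and $R=k$. Put $M_k=\|a_k\|_\infty+\|b_k\|_\infty$. There are numbers $r_k,\eta_k\in(0,1)$ such that, for holomorphic functions $\tilde a$ and $g$ on the domain $r_k\Ba$,
\begin{equation}\label{stable}
|\tilde a-a_k|\leq\eta_k\ \text{ and }\ |g|\leq k\quad\text{imply}\quad\|\tilde a-g\|_{\B(r_k\Ba)}>1/8 .
\end{equation}
Otherwise we could let $r_k\to1$ and $\eta_k\to0$, for fixed $k$, and a normal family argument would give $g$ on $\Ba$ with $\|g\|_\infty\leq k$ and $\|a_k-g\|_\B\leq1/8$. We may assume that the sequence $\eta_k$ decreases.

Let $w$ and $W$ be as in Lemma \ref{scaling}. On the right half plane put
\[
F_k(\omega)=\left(2+\omega+\frac1\omega\right)^{-\alpha_k}.
\]
Then $|F_k|\leq1$, and $F_k(\omega)\to0$ as $\omega\to0$ or $\omega\to\infty$. We choose $\alpha_k>0$ so small that
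\[
M_k\|\Im F_k\|_\infty\leq2^{-k-1}\qquad\text{and}\qquad M_k|F_k\circ W-1|\leq\eta_k/4\quad\text{on }r_k\Ba .
\]
Next we choose a compact annulus $S_k\subset\C\setminus\{0\}$, centered at $0$, which contains $W(r_k\Ba)$ and outside of which $M_k|F_k|\leq2^{-k-1}\eta_k$. Finally we choose $t_1,t_2,\dots$ successively, so small that the following conditions hold.
\begin{itemize}
\item[(a)] The annuli $t_k^2S_k$ are pairwise disjoint and shrink to $0$.
\item[(b)] If $j<k$, then $M_j|F_j(\omega/t_j^2)|\leq2^{-j-1}\eta_k$ for $\omega\in t_k^2S_k$ with $\Re\omega>0$.
\item[(c)] Lemma \ref{scaling}, with $t=t_k$, gives maps $P_k:\Omega\to\Ba$ and $J_k:r_k\Ba\to\Omega$ such that $|a_k\circ P_k\circ J_k-a_k|\leq\eta_k/4$ on $r_k\Ba$.
\end{itemize}
Define bounded holomorphic functions on $\Omega$ by
\[
A_k=F_k(w/t_k^2)\cdot(a_k\circ P_k),\qquad B_k=F_k(w/t_k^2)\cdot(b_k\circ P_k).
\]
By \eqref{product} and the choice of $\alpha_k$,
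\begin{equation}\label{pieces}
\|B_k\|_*\leq2^{1-k},\qquad|A_k+\overline{B_k}|\leq3+2M_k\|\Im F_k\|_\infty\leq7/2 .
\end{equation}
Moreover $|A_k|+|B_k|\leq2^{-k-1}\eta_k$ wherever $w\notin t_k^2S_k$. By (a), the series $A=\sum A_k$ and $B=\sum B_k$ converge locally uniformly in $\Omega$, and
\[
\sum_k|A_k+\overline{B_k}|\leq4 .
\]

Put $f=A+B$. Then $|\Re f|=|\Re(A+\overline B)|\leq4$. For each $j$, the function
\[
u_j=\sum_{k\leq j}(A_k+B_k)+\sum_{k>j}(A_k+\overline{B_k})
\]
is bounded and pluriharmonic, and $f-u_j=\sum_{k>j}(B_k-\overline{B_k})$. By \eqref{pieces}, we have $\|f-u_j\|_*\leq2^{2-j}$. This proves (i).

By \eqref{pieces} again, $B$ belongs to the Bloch closure of $H^\infty(\Omega)$. So it suffices to prove (ii) with $A$ in place of $f$. Let $g\in H^\infty(\Omega)$ and take $k\geq\|g\|_\infty$. On $r_k\Ba$ we have $w\circ J_k=t_k^2W\in t_k^2S_k$. By (c) and the choice of $\alpha_k$, it follows that $|A_k\circ J_k-a_k|\leq\eta_k/2$. By (a) and (b), we also have $\sum_{j\neq k}|A_j\circ J_k|\leq\eta_k/2$. Now \eqref{stable} gives
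\[
\|A-g\|_\B\geq\|A\circ J_k-g\circ J_k\|_{\B(r_k\Ba)}>1/8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{discs}]
We follow the proof of \eqref{bmodisc} in \cite{LiMa}, keeping track of the bounds. Write $f=u+v$, where $u$ is bounded and pluriharmonic and $\|v\|_*\leq\e$. Then $v\circ\varphi$ is the Poisson integral of a $BMO$ function of norm at most $C\e$. By Fefferman's duality theorem, this function defines a functional of norm at most $C\e$ on $H^1_0$. By the Hahn--Banach theorem, there is $h\in H^2$ with $\|v\circ\varphi-h\|_\infty\leq C\e$. The analytic function
\[
g=f\circ\varphi-h=u\circ\varphi+(v\circ\varphi-h)
\]
satisfies $\|g\|_\infty\leq\|u\|_\infty+C\e$, and $\|f\circ\varphi-g\|_*=\|h\|_*\leq(C+1)\e$. The constant $C$ is absolute and $\e$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HS}]
Take $v=20\Im f$, with $f$ as in Theorem \ref{main}. By part (i), for every $\lambda\in\R$ the function $\lambda v$ is the sum of a bounded function and a function whose seminorm $\|\cdot\|_*$ is as small as we please. The uniform $A_2$ condition follows from \eqref{garsia} and the John--Nirenberg inequality. Suppose that $|\Re H|\leq\pi/2$ and that $v-\Im H$ is bounded. Then $g=f-H/20$ has bounded real and imaginary parts. Applying \eqref{product} to $iH$, we get
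\[
\|f-g\|_\B\leq\frac{\|H\|_*}{20}\leq\frac{\pi}{20\sqrt2}<\frac18 ,
\]
which contradicts part (ii).
\end{proof}

\section{Applications to spectra of Ces\`aro operators.}

For a holomorphic function $f$ on $\Ba_n$, let $\mathcal Rf=\sum_jz_j\,\partial f/\partial z_j$ be its radial derivative. The generalized Ces\`aro operator with symbol $f$ is
\[
T_fh(z)=\int_0^1h(tz)\,\mathcal Rf(tz)\,\frac{dt}t .
\]
For $n=1$ this is $\int_0^zhf'\,d\zeta$. In that case Limani and Malman \cite{LiMa} proved that, for $f\in BMOA$, the spectrum of $T_f$ on the Hardy space $H^p$ is $\{0\}$ if and only if $f$ is in the closure of $H^\infty$ in $BMOA$. The example in \cite{LiNi} shows that the corresponding statement for Bergman spaces and the Bloch norm is false. In several variables the Hardy space statement is false too, even if the conclusion is weakened to approximation in the Bloch norm.

\begin{cor}\label{cesaro}
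Let $n\geq2$. There is $f\in BMOA(\Ba_n)$, not in the Bloch closure of $H^\infty(\Ba_n)$, such that $T_f$ is bounded and has spectrum $\{0\}$ on the Hardy space $H^p(\Ba_n)$ and on the Bergman space $A^p(\Ba_n)$, for every $1\leq p<\infty$.
\end{cor}

\begin{proof}
Let $f$ be given by Theorem \ref{main} with $\Omega=\Ba_n$, and fix $\lambda\in\C$. For holomorphic $h$, the equation $y-\lambda T_fy=h$ has the unique holomorphic solution
\[
y(z)=e^{\lambda f(z)}\left(e^{-\lambda f(0)}h(0)+\int_0^1e^{-\lambda f(tz)}\,\mathcal Rh(tz)\,\frac{dt}t\right).
\]
For $z\in\Ba_n$ write $h_z(\zeta)=h(\zeta z)$, $\zeta\in\overline\D$. Then $(T_fh)_z=T_{f_z}h_z$. By a theorem of Aleman and Siskakis \cite{AlSi}, the norm of $T_k$ on $H^p(\D)$ is at most $C_p\|k\|_*$. By Corollary \ref{discs}, we can write $f_z=g+k$, where $|\lambda|C_p\|k\|_*\leq1/2$ and $\|g\|_\infty$ is bounded independently of $z$. As in \cite{LiMa}, we conjugate by $e^{\lambda g}$. Comparing derivatives and values at $0$, we find that
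\[
(I-\lambda T_k)(e^{-\lambda g}y_z)=(I+\lambda T_g)(e^{-\lambda g}h_z).
\]
Hence
\[
\|y_z\|_{H^p}\leq C(\lambda,p)\|h_z\|_{H^p}\qquad\text{and}\qquad\|(T_fh)_z\|_{H^p}\leq C_p\|f\|_*\|h_z\|_{H^p},
\]
with constants independent of $z$. Integrate the $p$-th powers of these inequalities over the spheres $|z|=r$, or over $\Ba_n$. It follows that $T_f$ and $(I-\lambda T_f)^{-1}$ are bounded on $H^p(\Ba_n)$ and on $A^p(\Ba_n)$. As $\lambda$ is arbitrary, the spectrum is $\{0\}$.
\end{proof}

\end{document}
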